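\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\norm}[1]{\|#1\|}

\title{Nonlinear stability of the Blandford--McKee blast wave and its sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Blandford--McKee blast wave describes solutions of the spherically symmetric relativistic Euler equations, and is nonlinearly stable, throughout the relativistic phase of an explosion. The ambient density is $r^{-k}$ with $0\le k\le2$, and the phase lasts while the Lorentz factor of the shock falls from an arbitrarily large value $\Gamma_0$ to a fixed constant. We find an explicit exponent $\kappa_*(k)$, with $\kappa_*(0)\approx0.151$ and $\kappa_*(2)\approx0.299$, such that nonlocalized $C^1$-perturbations of size $\Gamma_0^{-\kappa}$ decay at the front if $\kappa>\kappa_*$. The exponent is sharp: for $\kappa<\kappa_*$ some perturbations of this size lead to a gradient catastrophe behind the front. The proof adapts the nonlocalized damping estimates of B\"arlin \cite{B26} to a profile whose end state amplifies high frequencies.
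\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $k\in[0,2]$, and put $m=3-k$ and $\mu=4-k$. Consider the spherically symmetric relativistic Euler equations
\begin{align}
\label{equ:Euler}
\begin{aligned}
\partial_t(n\gamma)+r^{-2}\partial_r(r^2n\gamma v)&=0,\\
\partial_t(H\gamma^2-p)+r^{-2}\partial_r(r^2H\gamma^2v)&=0,\\
\partial_t(H\gamma^2v)+r^{-2}\partial_r(r^2H\gamma^2v^2)+\partial_rp&=0
\end{aligned}
\end{align}
for the rest-mass density $n$, the pressure $p$ and the rapidity $\varphi$, with $v=\tanh\varphi$ and $\gamma=\cosh\varphi$. The speed of light is one, and $H=n+4p$ is the enthalpy density of an ideal gas with adiabatic index $4/3$.

We study a shock at $r=t-X(t)$ that runs into the static solution $n=r^{-k}$, $p=0$, $v=0$. The Rankine--Hugoniot conditions for the state just behind it are (cf.~\cite{BM76})
\begin{align}
\label{equ:RH}
n=(4\gamma+3)r^{-k},\qquad p=\frac{\gamma-1}{3}\,n,\qquad
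1-\dot X=\frac{(4\gamma+3)\sinh\varphi}{(4\gamma-1)(\gamma+1)}.
\end{align}
Its Lorentz factor is denoted by $\Gamma_{sh}=(1-(1-\dot X)^2)^{-1/2}$.

\begin{defi}
\label{def:BM}
For a positive function $X=X(t)$ let
\[\Gamma_X=\Big(\frac{t}{2\mu X}\Big)^{1/2},\qquad \chi=\frac{t-r}{X}.\]
The Blandford--McKee profile attached to $X$ is given for $\chi\ge1$ by
\[e^{2\varphi_X}=\frac{2\Gamma_X^2}{\chi},\qquad
p_X=\frac23\,\Gamma_X^2t^{-k}\chi^{-\frac{17-4k}{3\mu}},\qquad
n_X=2\sqrt2\,\Gamma_Xt^{-k}\chi^{-\frac{10-3k}{2\mu}}.\]
The Blandford--McKee blast wave with initial Lorentz factor $\Gamma_0$ is the case
\[\Gamma_X(t)=\bar\Gamma(t):=\Gamma_0t^{-m/2},\qquad t\ge1.\]
\end{defi}

\begin{defi}
The perturbation variable of a solution of \eqref{equ:Euler}, \eqref{equ:RH} is
\[V=\big(\varphi-\varphi_X,\ \log(p/p_X),\ \log(n/n_X)\big),\]
where $X$ belongs to the actual shock.
\end{defi}

\begin{rem}
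The blast wave does not solve \eqref{equ:Euler}. It solves the equations that remain at leading order as the Lorentz factor tends to infinity. The neglected terms are of relative size at most $\sqrt\chi/\bar\Gamma(t)$, and this bound grows both with time and with the distance from the shock.
\end{rem}

The blast wave was found by Blandford and McKee in 1976 \cite{BM76}. It is the relativistic counterpart of the Sedov--Taylor solution and the basis of the standard theory of gamma-ray burst afterglows (see \cite{P04}), where $k=0$ models the interstellar medium and $k=2$ a stellar wind. Its use rests on the expectation that true solutions follow it, and forget their perturbations, for as long as the shock is relativistic. This means a time interval $1\le t\le(\Gamma_0/\Gamma_*)^{2/m}$, with $\Gamma_*$ a fixed constant and $\Gamma_0$ arbitrarily large. The difficulty is to obtain estimates that are uniform in $\Gamma_0$.

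We prove such estimates. If $V$ and $\chi\partial_\chi V$ are initially of size $\varepsilon$, then
\begin{align}
\label{est:intro}
|V|+|\chi\partial_\chi V|\le C\sqrt\chi\,\Big(\varepsilon t^{-\theta}+\frac1{\bar\Gamma(t)}\Big),\qquad
\theta=(2-\sqrt3)(5-k)-\frac12>0,
\end{align}
on the whole region that influences the shock during the relativistic phase. Moreover, $\Gamma_{sh}$ follows the law $t^{-m/2}$ with the same relative accuracy. This holds provided that $\varepsilon\le\Gamma_0^{-\kappa}$ with
\begin{align}
\label{def:kappa}
\kappa>\kappa_*:=\frac{2-\sqrt3}{2(3-k)}\Big(\frac12+\frac{5-k}{\sqrt3}\Big).
\end{align}
Some restriction of this kind is necessary. Sound waves that travel away from the shock are amplified by the profile, and we show that for every $\kappa<\kappa_*$ there are perturbations of size $\Gamma_0^{-\kappa}$ whose gradient blows up in that region. Thus $\kappa_*$ is the exact threshold exponent for classical solutions. We do not treat non-radial perturbations, nor the continuation of a solution past such a blow-up.

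Earlier work on the stability of the blast wave is formal or numerical. Gruzinov \cite{G00} computed linear eigenmodes of the leading-order equations and found that they decay. Kobayashi, Piran and Sari \cite{KPS99} observed the approach to the blast wave in simulations. The interior, where the similarity form fails, is studied by Faran and Sari \cite{FS21}, and the causal consistency of the approximation by Sadeh, Faran, Kushnir and Waxman \cite{SFKW26}. Characteristic methods for ultra-relativistic shocks go back to Johnson and McKee \cite{JM71}. For steeper densities, other similarity solutions take over \cite{BS00}.

On the rigorous side, Smoller and Temple \cite{ST93} constructed global weak solutions for planar relativistic flow with a linear equation of state. Faye and Rodrigues \cite{FR22} proved asymptotic stability of Riemann shocks of balance laws under a spectral gap assumption. Cialdea \cite{C26} recently proved radial stability of Guderley's converging shock, which is an exact self-similar solution of the non-relativistic equations. To our knowledge, neither the validity nor the nonlinear stability of the Blandford--McKee wave has been proved before.

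Our starting point is that, in the variables $\log t$ and $\log\chi$, the profile becomes a constant state of a hyperbolic system with source on a half-line. Perturbations of bounded relative size are nonlocalized in these variables. For such perturbations B\"arlin \cite{B26} obtained damping estimates, which bound derivatives by the undifferentiated solution. His method is to diagonalize, to remove the off-diagonal terms by adding lower-order corrections to the derivatives, to integrate along characteristics, and to express outgoing by incoming waves at the shock. It extends the $L^2$-estimates of \cite{MZ05,YZ20}, and it is the main tool of the present paper.

The theorems of \cite{B26} do not apply here, because our end state is not stable at high frequencies. We therefore use exponential weights, in the tradition of Sattinger \cite{S76}, and take the corrections in the multiplicative form of Lax \cite{L64}. The corrected incoming derivative and the velocity perturbation then satisfy a closed system with skew-symmetric coupling. An energy identity on backward cones gives a pointwise bound for the velocity at the optimal growth rate, and this produces the exponent $\kappa_*$. For the blow-up we also control the large derivative through its integrals along transversal characteristics, an idea due to John \cite{J74}.

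\subsection{Outline of the paper}
Section \ref{sec:profile} records the characteristic speeds and growth rates of the profile and derives the perturbation equations, in the interior (Lemma \ref{lem:interior}) and at the shock (Lemma \ref{lem:shock}).

Section \ref{sec:damping} contains the weighted estimates. Derivatives are bounded by the velocity perturbation in Subsection \ref{subsec:derivatives}, and the latter is bounded by the data in Subsection \ref{subsec:velocity}.

Section \ref{sec:threshold} states and proves the main results: stability, Theorem \ref{thm:stability}, in Subsection \ref{subsec:below}, and blow-up, Theorem \ref{thm:blowup}, in Subsection \ref{subsec:above}.

\section{Properties of the profile}
\label{sec:profile}
From now on the independent variables are $s=\log t$ and $y=\log\chi$, so that the shock is at $y=0$. Set
\[\sigma=\frac{t\dot X}{X},\quad \zeta=\Big(\frac{t-r}{t}\Big)^{1/2},\quad \nu=\frac np,\quad P=\log p,\quad K=\log n-\frac34P,\]
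and measure the velocity perturbation by $Z=-2(\varphi-\varphi_X)$. Then
\begin{align}
\label{equ:zeta}
\zeta^2=Xe^{y-s},\qquad e^{-2\varphi}=\mu\zeta^2e^Z.
\end{align}
The sound speed is $c=2(3(4+\nu))^{-1/2}$. Put $h=((4+\nu)c)^{-1}$. For $j\in\{+,0,-\}$ the characteristic speeds and the derivatives along characteristics are
\[a_j=\zeta^{-2}\big(1-\tanh(\varphi+j\operatorname{artanh}c)\big)-\sigma,\qquad D_j=\partial_s+a_j\partial_y.\]
For smooth solutions, \eqref{equ:Euler} is equivalent to its characteristic form
\begin{align}
\label{equ:char}
D_\pm\varphi\pm hD_\pm P=Q_\pm:=\mp\frac{2cv}{(1\pm cv)(1-\zeta^2)},\qquad D_0K=0.
\end{align}

\begin{nota}
Let $\rho_\pm=2\mp\sqrt3$ and $\rho_0=1$. The speeds of the profile are $\bar a_j=\mu(2\rho_j-1)$, that is,
\[\bar a_\pm=\mp\sqrt3\,\mu\rho_\pm,\qquad \bar a_0=\mu,\qquad \Delta:=\bar a_--\bar a_+=4\sqrt3\,\mu.\]
In particular $\bar a_+=-\rho_+^2\bar a_-$. With $b=(5-k)/\sqrt3$ define
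\begin{gather*}
\bar f_\pm=-\frac12\mp\frac{17-4k}{4\sqrt3\,\mu},\qquad \beta_\pm=2\mu\rho_\pm\bar f_\pm=\frac12\mp b,\qquad \beta_0=0,\\
M^2=-\beta_+\beta_-=b^2-\frac14,\qquad b_0=(\sqrt3-1)b-\frac12.
\end{gather*}
The exponents in \eqref{est:intro} and \eqref{def:kappa} are then
\begin{align}
\label{equ:exponents}
\theta=b_0-\rho_+b,\qquad \kappa_*=\frac{2}{m}\,\beta_-\frac{|\bar a_+|}{\Delta}.
\end{align}
\end{nota}

The family $+$ runs into the shock and is damped, since $\beta_+<0$. The family $-$ runs away from it and is amplified, since $\beta_->0$. Note that $|\bar a_+|<m$ for $k\le2$.

\begin{defi}
\label{def:domain}
For $\Gamma_0>\Gamma_*>1$ and $\lambda\in(|\bar a_+|,m]$ let $S=\frac2m\log(\Gamma_0/\Gamma_*)$ and
\[\Omega=\{(s,y):\ 0\le s\le S,\ 0\le y\le1+\lambda(S-s)\},\qquad \Omega_{s'}=\Omega\cap\{s\le s'\}.\]
Compatible data consist of $X(1)=(2\mu\Gamma_0^2)^{-1}$ and $C^2$-functions $\varphi,\log p,\log n$ on $\Omega\cap\{s=0\}$ that satisfy the compatibility conditions of orders $0,1,2$ for \eqref{equ:Euler}, \eqref{equ:RH} at $y=0$.
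\end{defi}

Thus $\bar\Gamma=\Gamma_*$ at $s=S$, and $\Omega$ is a slight enlargement of the acoustic domain of dependence of the shock up to that time. We only consider classical solutions in $\Omega$, for which the data further inside play no role. Since $\lambda\le m$,
\begin{align}
\label{def:omega_star}
\omega_*:=\frac{\sqrt\chi}{\bar\Gamma}=\frac{e^{(ms+y)/2}}{\Gamma_0}\le\frac2{\Gamma_*}\quad\textnormal{on }\Omega.
\end{align}
The shift $\eta=-2\log(\Gamma_X/\bar\Gamma)$ satisfies
\begin{align}
\label{equ:eta}
\eta(0)=0,\qquad \frac{d\eta}{ds}=\sigma-\mu,\qquad \zeta=(2\mu)^{-1/2}e^{\eta/2}\omega_*.
\end{align}

\medskip
\textbf{The change of variables:} We first diagonalize the derivatives by setting
\[f_\pm=\varphi_y\pm hP_y,\qquad g_\pm=f_\pm-\bar f_\pm.\]
The entropy wave is described by $K_y$ and $N=\log(\nu p_X/n_X)$. By Definition \ref{def:BM}, the profile has $K_y=K':=(2k-3)/(4\mu)$, and
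\begin{align}
\label{equ:nu}
\nu=6\sqrt\mu\,\zeta e^{N-\iota y},\qquad \iota=\frac{2(2-k)}{3\mu}\ge0.
\end{align}
We then correct these variables by the undifferentiated quantity $Z$. With $\ell=\rho_+/(2\sqrt3)$ let
\begin{align}
\label{def:F}
F=\Delta\big(\bar f_+-f_+e^{-\ell Z}\big),\qquad
E=\Big(N+\frac{Z}{2\sqrt3},\ K_ye^{-Z/(1+\sqrt3)}-K'\Big).
\end{align}
Write $J=|Z|+|F|$ and $q=1+|g_-|$. Since $\Delta\ell\bar f_+=\beta_+$, we have for small $J$
\begin{align}
\label{equ:F_linear}
F=\beta_+Z-\Delta g_++\OO(J^2).
\end{align}
To first order, $F$ is therefore the variable that the commutator equation of \cite{B26} produces.

All estimates are made under the a priori assumption
\begin{align*}
\textnormal{(A)}\qquad J+|E|+\zeta\le\delta,\qquad g_-\ge-\delta,
\end{align*}
with $\delta$ small. No upper bound for $g_-$ is included. The constants in the $\OO$-terms of this section depend only on $k$.

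\begin{lem}
\label{lem:interior}
For a $C^2$-solution satisfying \textnormal{(A)} we have $g_+=\OO(J)$, $Z_y=-g_+-g_-$, and
\begin{align}
\label{equ:a}
a_j&=2\mu\rho_je^Z-\sigma+\OO(\zeta),\qquad \partial_ya_j=2\mu\rho_je^ZZ_y+\OO(\zeta q),\\
\label{equ:DjZ}
D_jZ&=e^Z-1+(a_+-a_j)g_++(a_--a_j)g_-+\OO(\zeta),\\
\label{equ:Z}
D_-Z&=\beta_-Z+F+\OO(\delta J+\zeta),\\
\label{equ:F}
D_+F&=\beta_+F-M^2Z+\OO(\delta J+\zeta q),\\
\label{equ:g}
D_-g_-&=e^Z(\beta_-+2\mu\rho_-g_-)(g_++g_-)+\OO(\zeta q^2),\\
\label{equ:E}
D_0E&=\OO(J+|\sigma-\mu|+\zeta q).
\end{align}
\end{lem}

\begin{proof}
By (A), \eqref{equ:nu} and \eqref{equ:F_linear}, we have $\nu=\OO(\zeta)$, $K_y=\OO(1)$ and $g_+=\OO(J)$. Hence $\varphi_y$, $P_y$ and $\partial_y\log\nu=K_y-P_y/4$ are $\OO(q)$. Let $\EE$ denote any smooth function of $(Z,\zeta,\nu)$ that vanishes for $\zeta=\nu=0$. Then $\EE=\OO(\zeta)$ and $\partial_y\EE=\OO(\zeta q)$. From \eqref{equ:zeta} we obtain
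\[a_j=2\mu\rho_je^Z-\sigma+\EE,\qquad Q_\pm=1\mp\sqrt3+\EE,\qquad h=\frac{\sqrt3}4+\EE,\]
which gives \eqref{equ:a}.

\textbf{The velocity:} By \eqref{equ:zeta}, $2\varphi_y=-Z_y-1$ and $2\varphi_s=-Z_s+1-\sigma$. Since $\bar f_++\bar f_-=-1$, the first relation is $Z_y=-g_+-g_-$. The acoustic equations in \eqref{equ:char} read
\begin{align}
\label{equ:time_derivatives}
\varphi_s\pm hP_s=Q_\pm-a_\pm f_\pm.
\end{align}
We add them and use $a_+\bar f_++a_-\bar f_-=e^Z+\sigma+\EE$, which follows from $\beta_++\beta_-=1$. The result is
\begin{align}
\label{equ:Zs}
Z_s=e^Z-1+a_+g_++a_-g_-+\EE.
\end{align}
This proves \eqref{equ:DjZ}. For $j=-$ it gives $D_-Z=Z-\Delta g_++\OO(\delta J+\zeta)$, and \eqref{equ:Z} follows from \eqref{equ:F_linear}. Subtracting the two equations \eqref{equ:time_derivatives} gives
\begin{align}
\label{equ:D0P}
2hD_0P=Q_+-Q_-+(a_0-a_+)f_++(a_--a_0)f_-=\OO(q).
\end{align}

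\textbf{The acoustic derivatives:} Differentiating \eqref{equ:char} in $y$ yields
\[D_\pm f_\pm=-(\partial_ya_\pm)f_\pm+\partial_yQ_\pm\pm(h_sP_y-h_yP_s).\]
Since $\log\nu=K-P/4$ and $D_0K=0$, the last bracket equals $-\nu h'(\nu)K_yD_0P=\OO(\zeta q)$. Therefore
\begin{align}
\label{equ:f}
D_\pm f_\pm=-2\mu\rho_\pm e^Zf_\pm Z_y+\OO\big(\zeta q(1+|f_\pm|)\big).
\end{align}
The lower sign is \eqref{equ:g}. With the upper sign, the right-hand side contains the off-diagonal term $\beta_+g_-$, which has to be removed. From $(a_--a_+)Z_y=D_-Z-D_+Z$ and $a_--a_+=\Delta e^Z+\EE$ we get
\[2\mu\rho_+e^ZZ_y=\ell(D_-Z-D_+Z)+\OO(\zeta q).\]
The factor $e^{-\ell Z}$ in \eqref{def:F} cancels the term $D_+Z$, so that
\[D_+F=(\beta_+-\ell F)D_-Z+\OO(\zeta q).\]
Together with \eqref{equ:Z} this is \eqref{equ:F}.

\textbf{The entropy wave:} By \eqref{equ:nu} and \eqref{equ:zeta},
\[D_0N=-\tfrac14D_0P-\tfrac12(\sigma+a_0-1)+\iota a_0.\]
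For $Z=g_\pm=\zeta=\nu=0$ and $\sigma=\mu$, formula \eqref{equ:D0P} gives $D_0P=-(10+4\mu)/3$, and the right-hand side vanishes. Hence
\[D_0N=-\frac{a_--a_0}{2\sqrt3}\,g_-+\OO(J+|\sigma-\mu|+\zeta q).\]
By \eqref{equ:DjZ}, the first term is cancelled by $D_0Z/(2\sqrt3)$ up to $\OO(J+\zeta)$. Finally, $D_0K_y=-(\partial_ya_0)K_y$, and as before
\[\partial_ya_0=\frac{D_-Z-D_0Z}{1+\sqrt3}+\OO(\zeta q).\]
So the second component of $D_0E$ is $\OO(|D_-Z|+\zeta q)=\OO(J+\zeta q)$. This proves \eqref{equ:E}.
\end{proof}

The next lemma expresses the outgoing waves at the shock by the incoming one.

\begin{lem}
\label{lem:shock}
A $C^2$-solution satisfying \textnormal{(A)} obeys at $y=0$
\begin{gather}
\label{equ:sigma}
\sigma=\mu e^Z+\OO(\zeta),\qquad \log(\Gamma_{sh}/\Gamma_X)=\OO(|Z|+\zeta),\\
\label{equ:outgoing}
|V|+|g_-|+|E|=\OO(J+\zeta),\\
\label{equ:boundary_ODE}
Z_s=-b_0Z+\rho_+^2F+\OO(\delta J+\zeta).
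\end{gather}
\end{lem}

\begin{proof}
Up to factors that are smooth functions of $e^{-\varphi}$ and equal one at $e^{-\varphi}=0$, the conditions \eqref{equ:RH} read
\[n=2e^\varphi r^{-k},\qquad p=\tfrac13e^{2\varphi}r^{-k},\qquad \dot X=e^{-2\varphi}.\]
With \eqref{equ:zeta} and $r=t(1-\zeta^2)$ this gives \eqref{equ:sigma} and $|V|+|N|=\OO(|Z|+\zeta)$. In particular $a_j=\bar a_je^Z+\OO(\zeta)$ at $y=0$. Differentiating in $s$, we find
\begin{align}
\label{equ:RH_derivative}
P_s=2\varphi_s-k+\OO(\zeta q),\qquad K_s=-\tfrac12\varphi_s-\tfrac14k+\OO(\zeta q).
\end{align}
Insert the first relation into \eqref{equ:time_derivatives}. The left-hand sides become $\frac12\rho_\mp\varphi_s\mp\frac{\sqrt3}4k+\OO(\zeta q)$. Multiplying by $\rho_\pm$ and subtracting eliminates $\varphi_s$, and leaves
\[\mu e^Z(\rho_+^2f_++\rho_-^2f_-)=6-k+\OO(\zeta q).\]
Since $\mu(\rho_+^2\bar f_++\rho_-^2\bar f_-)=6-k$, this says
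\begin{align}
\label{equ:reflection}
\mu(\rho_+^2g_++\rho_-^2g_-)=(6-k)(e^{-Z}-1)+\OO(\zeta q).
\end{align}
For small $\delta$ it follows that $g_-=\OO(J+\zeta)$, so $q\le2$ at $y=0$. We solve \eqref{equ:reflection} for $g_-$ and insert the result into \eqref{equ:Zs}. Using $\rho_++\rho_+^3=4\rho_+^2$,
\[Z_s=\big(1-\sqrt3\rho_+(6-k)\big)Z-\rho_+^2\Delta g_++\OO(\delta J+\zeta).\]
This is \eqref{equ:boundary_ODE}, by \eqref{equ:F_linear} and the identity $\sqrt3\rho_+(6-k)-1+\rho_+^2\beta_+=b_0$. Consequently $\varphi_s=-m/2+\OO(J+\zeta)$. Now \eqref{equ:RH_derivative} gives $K_y=-K_s/a_0=K'+\OO(J+\zeta)$, which completes \eqref{equ:outgoing}.
\end{proof}

The new variables are comparable with $V$. Directly from the definitions,
\begin{align}
\label{est:V_to_W}
J+|E|+|g_-|\le C(|V|+|V_y|+\zeta)
\end{align}
whenever the right-hand side is small. Conversely, $\log p=4(K-\log\nu)$ and $\log n=4K-3\log\nu$. Integrating $K_y-K'$ from the shock and using \eqref{equ:outgoing}, we obtain under (A)
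\begin{align}
\label{est:W_to_V}
\begin{aligned}
|V_y|&\le C(J+|E|+|g_-|+\zeta),\\
|V|&\le C\Big(J+|E|+(J+\zeta)|_{y=0}+\int_0^y(J+|E|)\,dy'\Big).
\end{aligned}
\end{align}

Under (A) we have $a_j=\bar a_j+\OO(\delta)$. For small $\delta$, depending on $\lambda$, it follows that
\begin{align}
\label{ieq:speeds}
-\lambda<a_+<0<a_0<a_-.
\end{align}
So the system is strictly hyperbolic, and all characteristics leave $\Omega$ through its slanted side. At the shock two families are outgoing, and \eqref{equ:RH} determines them together with $\dot X$. This is the setting of the classical local theory of free boundary problems \cite{LY85} (see also \cite{M83}), in which a $C^2$-solution persists as long as its $C^1$-norm stays bounded and these conditions hold uniformly. We use that theory in the following form.

\begin{lem}
\label{lem:local}
Let $\delta$ be small. Compatible data that satisfy \textnormal{(A)} with $\delta/2$ in place of $\delta$ launch a unique $C^2$-solution satisfying \textnormal{(A)} on $\Omega_{s'}$ for some $s'>0$. Suppose that a $C^2$-solution on $\Omega\cap\{s<s'\}$ satisfies \textnormal{(A)} with $\delta/2$ and has bounded $g_-$. Then it extends to a solution satisfying \textnormal{(A)} on $\Omega_{s''}$ for some $s''>s'$, or on $\Omega$ if $s'=S$.
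\end{lem}

\begin{rem}
\label{rem:data}
There are compatible data with $|V|+|V_y|\le C/\Gamma_0$. Start from $V=0$. The conditions of order zero are met by adding constants of size $\OO(1/\Gamma_0)$ to $\log p$ and $\log n$. Those of order one prescribe $g_-$ and $K_y$ at $y=0$, and by the proof of Lemma \ref{lem:shock} they require a correction of size $\OO(1/\Gamma_0)$ in $C^1$. Those of order two prescribe $\partial_yg_-$ and $K_{yy}$ at $y=0$, which costs arbitrarily little in $C^1$. Any smooth perturbation that vanishes near $y=0$ may then be added.
\end{rem}

\section{Nonlocalized damping estimates}
\label{sec:damping}
The amplification of the family $-$ is compensated by weights that grow faster along its characteristics.

\begin{defi}
Let $\KK$ be a compact convex subset of
\[\mathcal A=\{\xi\in\RR^2:\ \xi_1\ge-\theta,\ \xi_2\ge0,\ \xi_1+\bar a_j\xi_2>\beta_j\textnormal{ for }j=+,0,-\}.\]
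A smooth positive function $\omega(s,y)$ is called a $\KK$-weight if $(\partial_s,\partial_y)\log\omega$ takes values in $\KK$. We set
\[d_j=\min_{\xi\in\KK}(\xi_1+\bar a_j\xi_2)-\beta_j>0.\]
\end{defi}

If $\omega_1$ and $\omega_2$ are $\KK$-weights, then so are their positive linear combinations and $(\omega_1^{-1}+\omega_2^{-1})^{-1}$, because the logarithmic gradients of these are convex combinations of the given ones. The set $\mathcal A$ is convex and contains the points
\begin{align}
\label{def:points}
(-\theta,\tfrac12),\qquad (\tfrac m2,\tfrac12),\qquad (0,a),\qquad (a\bar a_-,0)\qquad\textnormal{for }\ \frac{\beta_-}{\bar a_-}<a\le\frac12.
\end{align}
Indeed, for the first point the three strict inequalities are affine in $k$ and hold at $k=0$ and $k=2$. Since $\theta>0$, they imply $\beta_-/\bar a_-<1/2$ and the claim for the other points.

Throughout this section we consider a $C^2$-solution on $\Omega_{s'}$ satisfying (A), and a $\KK$-weight $\omega$. We write
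\[\norm u=\sup_{\Omega_{s'}}\frac{|u|}{\omega},\qquad \norm u_0=\sup_{\Omega\cap\{s=0\}}\frac{|u|}{\omega}.\]
The number $\delta$ is taken small depending on $k$, $\lambda$ and $\KK$. Constants $C$ depend only on these three. In particular they do not depend on $\delta$, $\Gamma_0$, $\Gamma_*$ or $s'$.

\subsection{The estimate of the derivatives}
\label{subsec:derivatives}
We begin with integration along a single characteristic.

\begin{lem}
\label{lem:transport}
Let $u$ be a $C^1$-function with
\[D_ju=\beta_ju+f+\OO(\zeta q)\quad\textnormal{if }j\in\{+,0\},\qquad D_-u=\beta_-u+f+\OO(\zeta)\quad\textnormal{if }j=-.\]
Then
\[\norm u\le\norm u_{in}+(d_j^{-1}+C\delta)\norm f+C\norm\zeta.\]
Here $\norm u_{in}$ is the supremum of $|u|/\omega$ over $\{s=0\}$ if $j=+$, and over $\{s=0\}\cup\{y=0\}$ otherwise.
\end{lem}

\begin{proof}
Let first $j\in\{+,0\}$. By \eqref{equ:DjZ} and (A),
\[0\le(a_--a_j)(g_-+\delta)=D_jZ+\OO(\delta).\]
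Since $a_--a_j\ge1$ and $|Z|\le\delta$, integration shows that
\begin{align}
\label{est:q}
\int_Iq\,ds\le C
\end{align}
along every $j$-characteristic, over every time interval $I$ of length at most one.

Now let $j$ be arbitrary. By \eqref{ieq:speeds}, a backward $j$-characteristic stays in $\Omega_{s'}$ until it reaches the set that defines $\norm u_{in}$. Along it,
\[D_j\frac u\omega=-(D_j\log\omega-\beta_j)\frac u\omega+\frac{D_ju-\beta_ju}{\omega},\qquad D_j\log\omega-\beta_j\ge d_j-C\delta.\]
Duhamel's formula gives the claim. For $j\in\{+,0\}$ the error term is summed over unit time intervals with the help of \eqref{est:q}.
\end{proof}

\begin{prop}[Damping estimate]
\label{prop:damping}
We have
\begin{align}
\label{est:F}
\norm F&\le C\norm F_0+(M^2/d_++C\delta)\norm Z+C\norm\zeta,\\
\label{est:E}
\norm E&\le C(\norm E_0+\norm J+\norm\zeta).
\end{align}
If in addition $|g_-|\le\delta$, then
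\begin{align}
\label{est:g}
\norm{g_-}\le C(\norm{g_-}_0+\norm J+\norm\zeta).
\end{align}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:transport} to \eqref{equ:F} with $f=-M^2Z+\OO(\delta J)$, and absorb $C\delta\norm F$ into the left-hand side. This gives \eqref{est:F}.

Since $\omega$ is nondecreasing in $y$, \eqref{equ:sigma} implies $\norm{\sigma-\mu}\le C(\norm Z+\norm\zeta)$. So \eqref{est:E} follows from the lemma applied to \eqref{equ:E}, with the boundary values bounded by \eqref{equ:outgoing}.

If $|g_-|\le\delta$, then \eqref{equ:g} reads $D_-g_-=\beta_-g_-+\OO(J+\delta|g_-|+\zeta)$. The lemma and \eqref{equ:outgoing} give \eqref{est:g} after absorbing $C\delta\norm{g_-}$.
\end{proof}

\subsection{The estimate of the velocity}
\label{subsec:velocity}
It remains to bound $Z$. The coupling constant $M^2$ in \eqref{equ:Z}, \eqref{equ:F} is too large to be handled by absolute values for all weights. We use its sign instead.

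\begin{prop}
\label{prop:velocity}
Assume one of the following:
\begin{itemize}
\item[\textnormal{(i)}] $|g_-|\le\delta$ on $\Omega_{s'}$;
\item[\textnormal{(ii)}] $\KK=\{(\frac m2,\frac12)\}$ and $\omega=\omega_*$.
\end{itemize}
Then
\begin{align}
\label{est:J}
\norm J\le C\mathcal N,\qquad \mathcal N:=\norm J_0+\norm\zeta.
\end{align}
\end{prop}

\begin{proof}
By \eqref{est:F} it suffices to show $\norm Z\le C\mathcal N$.

\textbf{Case (i):} Fix $(s_*,y_*)\in\Omega_{s'}$. Let $y=Y(s)$, $s_0\le s\le s_*$, be the backward characteristic of the family $-$ from this point, where $s_0=0$ or $Y(s_0)=0$. Put $Y=0$ on $[0,s_0)$. The cone
\[0\le s\le s_*,\qquad Y(s)\le y\le y_*+\lambda(s_*-s)\]
lies in $\Omega_{s'}$, and its width at time $s$ is at most $C(s_*-s)$. For a small constant $0<c_1\le\min(d_+,d_-)$ define
\[\psi=\omega^{-2}e^{-c_1(s_*-s)},\qquad I(s)=\int_{Y(s)}^{y_*+\lambda(s_*-s)}\psi\,(M^2Z^2+F^2)\,dy.\]
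We have $q\le2$, $\partial_ya_\pm=\OO(\delta)$, and $D_\pm\log\psi+2\beta_\pm\le-d_\pm+C\delta$. Multiply \eqref{equ:Z} by $2M^2\psi Z$ and \eqref{equ:F} by $2\psi F$, and add. The terms $\pm2M^2\psi ZF$ cancel, and Young's inequality gives
\begin{align}
\label{est:energy}
\partial_s\big(\psi(M^2Z^2+F^2)\big)+\partial_y\big(\psi(a_-M^2Z^2+a_+F^2)\big)\le C\psi\zeta^2.
\end{align}
By \eqref{ieq:speeds}, the flux through the right side of the cone has a favorable sign. Also
\[\psi\zeta^2\le\mathcal N^2e^{-c_1(s_*-s)},\]
so the integrals of $\psi\zeta^2$ over the cone and along its left side are at most $C\mathcal N^2$. In the same way, $I(0)\le C\mathcal N^2$, and $\psi Z^2\le\mathcal N^2$ at $s=0$.

For $s<s_0$ the left side of the cone is the shock. There we add to $I$ the term $B\psi Z^2|_{y=0}$, with $B=\bar a_-b/\rho_+$. We have $\partial_s\log\psi\le2\theta+c_1$ and $b_0-\theta=\rho_+b$. By \eqref{equ:boundary_ODE}, the boundary terms in the derivative of this sum are bounded by $\psi$ times
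\begin{align*}
&\bar a_-(M^2Z^2-\rho_+^2F^2)+2BZ(-\rho_+bZ+\rho_+^2F)+C(c_1+\delta)J^2+C\zeta|Z|\\
&\qquad=-\bar a_-\Big((\rho_+F-bZ)^2+\frac14Z^2\Big)+C(c_1+\delta)J^2+C\zeta|Z|.
\end{align*}
The quadratic form is negative definite, so for small $c_1$ and $\delta$ this expression is at most $C\zeta^2$. Integration over $[0,s_0]$ gives
\begin{align}
\label{est:s0}
I(s_0)+(\psi Z^2)(s_0,Y(s_0))\le C\mathcal N^2.
\end{align}
If $s_0=0$, then \eqref{est:s0} holds by the initial bounds.

For $s>s_0$ the left side of the cone moves with speed $a_-$, and its contribution to $dI/ds$ is $-(a_--a_+)\psi F^2$. Hence \eqref{est:energy} and \eqref{est:s0} imply
\[\int_{s_0}^{s_*}(\psi F^2)(s,Y(s))\,ds\le C\mathcal N^2.\]
Finally, \eqref{equ:Z} and Young's inequality give $D_-(\psi Z^2)\le C\psi(F^2+\zeta^2)$. Integrating along $Y$ from $s_0$ to $s_*$ we obtain $(\psi Z^2)(s_*,y_*)\le C\mathcal N^2$. Since $\psi=\omega^{-2}$ at this point, the claim follows.

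\textbf{Case (ii):} For this weight, absolute values suffice. Duhamel's formula for \eqref{equ:boundary_ODE} bounds $Z/\omega_*$ at $y=0$. Combined with Lemma \ref{lem:transport} for \eqref{equ:Z}, it yields
\[\norm Z\le\Big(\frac{\rho_+^2}{b_0+m/2}+\frac1{d_-}+C\delta\Big)\norm F+C\mathcal N.\]
Here $d_\pm=(m+\bar a_\pm)/2-\beta_\pm$. The inequalities
\[d_+\ge0.42(5-k),\qquad d_-\ge1.57(5-k),\qquad b_0+\frac m2\ge0.42(5-k)\]
are affine in $k$ and hold at $k=0$ and $k=2$. With $M^2<(5-k)^2/3$ and $\rho_+^2<0.08$ they give
\[\frac{M^2}{d_+}\Big(\frac{\rho_+^2}{b_0+m/2}+\frac1{d_-}\Big)<0.7.\]
So after inserting \eqref{est:F} we can absorb $\norm Z$ into the left-hand side.
\end{proof}

\section{The stability threshold}
\label{sec:threshold}

\subsection{The case of perturbations below the threshold}
\label{subsec:below}

\begin{thm}
\label{thm:stability}
Let $k\in[0,2]$ and $\kappa>\kappa_*$. There are $\lambda\in(|\bar a_+|,m]$ and constants $C,\Gamma_{\min}>1$ with the following property.

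Let $\Gamma_0>\Gamma_*\ge\Gamma_{\min}$ and $0\le\varepsilon\le\Gamma_0^{-\kappa}$. If compatible data satisfy
\begin{align}
\label{ass:data}
|V|+|V_y|\le\varepsilon+\frac{\sqrt\chi}{\Gamma_0}\qquad\textnormal{at }t=1,
\end{align}
then \eqref{equ:Euler}, \eqref{equ:RH} has a unique $C^2$-solution on all of $\Omega$. It satisfies
\begin{align}
\label{est:uniform}
|\varphi-\varphi_X|+|V_y|&\le C(\Gamma_*^{-\kappa}+\Gamma_*^{-1}),\\
\label{est:decay}
|V|+|V_y|&\le C\sqrt\chi\,\Big(\varepsilon t^{-\theta}+\frac1{\bar\Gamma(t)}\Big).
\end{align}
Moreover, there is a number $\Gamma_1$ with $|\log(\Gamma_1/\Gamma_0)|\le C(\varepsilon+\Gamma_0^{-1})$ such that
\begin{align}
\label{est:law}
\Big|\log\frac{\Gamma_{sh}(t)}{\Gamma_1t^{-m/2}}\Big|+\Big|\log\frac{\Gamma_X(t)}{\Gamma_1t^{-m/2}}\Big|\le C\Big(\varepsilon t^{-\theta}+\frac1{\bar\Gamma(t)}\Big)
\end{align}
for $1\le t\le(\Gamma_0/\Gamma_*)^{2/m}$.
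\end{thm}

\begin{proof}
\textbf{The weights:} By \eqref{equ:exponents} and $\kappa>\kappa_*$, we can choose $\lambda\in(|\bar a_+|,m]$ and $a\in(\beta_-/\bar a_-,\frac12]$ so close to the left endpoints of these intervals that
\begin{align}
\label{ieq:choice}
\frac2m\,\frac{a\bar a_-\lambda}{\bar a_-+\lambda}\le\kappa.
\end{align}
Let $\KK$ be the convex hull of the four points \eqref{def:points}, and fix $\delta$ as required by Lemma \ref{lem:local} and Section \ref{sec:damping}. The functions
\[\omega_1=\frac{\varepsilon}{e^{-a\bar a_-s}+e^{-ay}}+\omega_*,\qquad \omega_2=\varepsilon e^{-\theta s+y/2}+\omega_*\]
are $\KK$-weights. On $\Omega$ we have
\[\min(\bar a_-s,y)\le\frac{\lambda\bar a_-s+\bar a_-y}{\bar a_-+\lambda}\le1+\frac{\bar a_-\lambda S}{\bar a_-+\lambda}.\]
Hence, by \eqref{ieq:choice} and \eqref{def:omega_star},
\begin{align}
\label{est:omega_1}
\omega_1\le\varepsilon e^a\Big(\frac{\Gamma_0}{\Gamma_*}\Big)^\kappa+\frac2{\Gamma_*}\le2(\Gamma_*^{-\kappa}+\Gamma_*^{-1}).
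\end{align}
By \eqref{ass:data} and \eqref{est:V_to_W}, the data satisfy $J+|E|+|g_-|\le C\omega_i$ for $i=1,2$, once $\Gamma_{\min}$ is large.

\textbf{The continuity argument:} Suppose that the solution exists on $\Omega_{s'}$ and satisfies (A), $|g_-|\le\delta$ and $|\eta|\le1$ there. By \eqref{equ:eta}, $\zeta\le C\omega_*\le C\omega_i$. Propositions \ref{prop:damping} and \ref{prop:velocity}(i) give
\begin{align}
\label{est:main}
J+|E|+|g_-|+\zeta\le C\min(\omega_1,\omega_2)\quad\textnormal{on }\Omega_{s'}.
\end{align}
By \eqref{equ:eta} and \eqref{equ:sigma},
\begin{align}
\label{est:eta}
\Big|\frac{d\eta}{ds}\Big|\le C\omega_2(s,0)=C\big(\varepsilon e^{-\theta s}+\Gamma_0^{-1}e^{ms/2}\big),
\end{align}
so that $|\eta|\le C(\varepsilon+\Gamma_*^{-1})$. In view of \eqref{est:omega_1}, for large $\Gamma_{\min}$ all three assumptions hold with $\delta$ and $1$ replaced by $\delta/2$ and $1/2$. They also hold in this stronger form initially. By Lemma \ref{lem:local} and continuity, the solution exists on $\Omega$, and \eqref{est:main}, \eqref{est:eta} hold throughout.

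\textbf{The asymptotics:} The estimates \eqref{est:uniform} and \eqref{est:decay} follow from \eqref{est:main}, \eqref{est:omega_1} and \eqref{est:W_to_V}, since $\omega_2(s,y)=e^{y/2}\omega_2(s,0)$.

Let $s_1$ minimize $\omega_2(\cdot,0)$ on $[0,S]$, and put $\Gamma_1=\Gamma_0e^{-\eta(s_1)/2}$. The integral of a nonconstant exponential over an interval is bounded by a constant times its values at the endpoints. So \eqref{est:eta} gives
\[|\eta(s)-\eta(s_1)|\le C\big(\omega_2(s,0)+\omega_2(s_1,0)\big)\le2C\omega_2(s,0).\]
This is \eqref{est:law} for $\Gamma_X$, and for $s=0$ it is the bound on $\Gamma_1/\Gamma_0$. The estimate for $\Gamma_{sh}$ follows from \eqref{equ:sigma}.
\end{proof}

\begin{rem}
Since $\kappa_*<1$, the theorem applies to the data of Remark \ref{rem:data} for large $\Gamma_0$. It then yields exact solutions that agree with the profile up to a relative error $\OO(\sqrt\chi/\bar\Gamma(t))$ during the whole relativistic phase. We do not claim that the rate $\theta$ is optimal.
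\end{rem}

\subsection{The case of perturbations above the threshold}
\label{subsec:above}
Above the threshold, the classical solution can break down while the shock is still highly relativistic.

\begin{thm}
\label{thm:blowup}
Let $k\in[0,2]$, $0<\kappa<\kappa_*$, $\lambda\in(|\bar a_+|,m]$ and $0<c_*<1-\kappa/\kappa_*$. There is a constant $C$ with the following property.

For all sufficiently large $\Gamma_0$, and $\Gamma_*=\Gamma_0^{c_*}$, there are compatible data with $|V|+|V_y|\le\Gamma_0^{-\kappa}$ whose $C^2$-solution has a maximal time of existence
\[s_{\max}\le\frac\kappa{\beta_-}\log\Gamma_0+C<S.\]
On $\Omega\cap\{s<s_{\max}\}$ one has $|V|\le C\sqrt\chi/\bar\Gamma(t)$, while $\varphi_y-hP_y$ is unbounded from above.
\end{thm}

\begin{proof}
\textbf{The data:} Let $\Theta$ be a smooth function that vanishes on $(-\infty,-1]$, is constant on $[1,\infty)$, and satisfies $0\le\Theta'\le\Theta'(0)=1$. Put $\varepsilon=\Gamma_0^{-\kappa}/10$. To the data of Remark \ref{rem:data} we add
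\[\frac\varepsilon{\Gamma_0}\,\Theta\big(\Gamma_0(y-1)\big)\Big(1,-\frac4{\sqrt3},-\sqrt3\Big)\]
in the variable $V$. For large $\Gamma_0$ the new data are compatible and satisfy $|V|+|V_y|\le\Gamma_0^{-\kappa}$. The added term is $\OO(1/\Gamma_0)$, it leaves $K$ unchanged, and it changes $f_+$ only by $\OO(\omega_*)$. Hence at $s=0$
\begin{align}
\label{est:blowup_data}
J+|E|\le C\omega_*,\qquad g_-=2\varepsilon\Theta'\big(\Gamma_0(y-1)\big)+\OO(\omega_*).
\end{align}
By \eqref{def:omega_star}, $\omega_*\le2\Gamma_0^{-c_*}$ on $\Omega$.

\textbf{The other waves stay small:} Fix $\delta$ for $\KK=\{(\frac m2,\frac12)\}$. Suppose that (A) and $|\eta|\le1$ hold on $\Omega_{s'}$. Propositions \ref{prop:velocity}(ii) and \ref{prop:damping} require no upper bound for $g_-$ in order to give
\begin{align}
\label{est:others}
J+|E|+\zeta\le C\omega_*.
\end{align}
As in \eqref{est:eta}, it follows that $|\eta|\le C\Gamma_0^{-c_*}$. By \eqref{equ:g} and \eqref{est:others},
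\[D_-g_-=\beta_-g_-+2\mu\rho_-g_-^2+\OO\big(\omega_*(1+g_-^2)\big)\ge\beta_-g_-+g_-^2-C\omega_*\]
for large $\Gamma_0$. Moreover $D_-\omega_*\ge(\beta_-+d_-/2)\omega_*$. For a sufficiently large constant $C_1$, the function $G=g_-+C_1\omega_*$ therefore satisfies
\begin{align}
\label{ieq:Riccati}
D_-G\ge\beta_-G+g_-^2.
\end{align}
Enlarging $C_1$, we have $G\ge0$ at $s=0$ by \eqref{est:blowup_data}, and at $y=0$ by \eqref{equ:outgoing}. So $G\ge0$ on $\Omega_{s'}$, that is, $g_-\ge-C_1\omega_*$.

For large $\Gamma_0$ we have thus recovered (A) with $\delta/2$, and $|\eta|\le1/2$. By continuity, \eqref{est:others} and \eqref{ieq:Riccati} hold for as long as the solution exists. The bound on $V$ follows from \eqref{est:W_to_V}. By Lemma \ref{lem:local}, the solution can cease to exist only if $g_-$ is unbounded from above.

\textbf{The blow-up:} Let $Y(s)$ be the characteristic of the family $-$ with $Y(0)=1$. By \eqref{equ:a}, \eqref{equ:sigma} and \eqref{est:others}, $Y'=\bar a_-+\OO(\Gamma_0^{-c_*})$. Since $S=\OO(\log\Gamma_0)$, we get $Y(s)\le2+\bar a_-s$ for large $\Gamma_0$. Hence, while the solution exists, $Y$ remains in $\Omega$ at least up to the time
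\[s_e=\frac{|\bar a_+|}{\Delta}S-1=\frac{(1-c_*)\kappa_*}{\beta_-}\log\Gamma_0-1,\]
where we used \eqref{equ:exponents}.

By \eqref{est:blowup_data}, $G(0,1)\ge\varepsilon$. So \eqref{ieq:Riccati} gives $G\ge\varepsilon e^{\beta_-s}$ along $Y$, and $G\ge2$ from the time $s_2=\beta_-^{-1}\log(2/\varepsilon)$ on. Since $C_1\omega_*\le1$, we then have $g_-\ge G/2$ and $D_-G\ge G^2/4$. This inequality has no finite solution on $[s_2,s_2+2]$ with $G(s_2)\ge2$. Finally,
\[s_2+2=\frac\kappa{\beta_-}\log\Gamma_0+\frac{\log20}{\beta_-}+2<s_e<S\]
for large $\Gamma_0$, because $\kappa<(1-c_*)\kappa_*$. Therefore $s_{\max}\le s_2+2$.
\end{proof}

\end{document}
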